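\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{{\mathbb M}^{2{\times}2}_{\rm sym}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of stress regularity in Drucker-Prager plasticity]
{A direct proof of stress regularity in quasi-static Drucker-Prager plasticity}
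\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Elasto-plasticity, Quasi-static evolution, Regularity, Variational inequalities, Functions of bounded deformation}

\begin{abstract}
This note gives a short proof of a theorem of Babadjian and Mora: in planar quasi-static perfect plasticity with a Drucker-Prager or Mohr-Coulomb yield criterion, the stress belongs to $L^\infty(0,T;H^1_{\rm loc})$. No approximate evolution is introduced and the flow rule is never differentiated. The estimate comes from inserting one explicit admissible stress in the principle of maximum plastic work. The argument needs less regularity of the data, and it also covers the value of the friction parameter that was previously excluded.
\end{abstract}

\maketitle

\section{Introduction}

A perfectly plastic material responds elastically as long as its stress stays inside a fixed convex set $K$, and may flow once the stress reaches $\partial K$. For a planar body $\Om$ under a slowly varying load $f$, the displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma$ formally solve
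$$
Eu=e+p,\qquad \sigma=\CC e\in K,\qquad -\Div\sigma=f,\qquad (\tau-\sigma):\dot p\le 0\quad\text{for all }\tau\in K .
$$
Here $Eu$ is the symmetric gradient, $\CC$ is the elasticity tensor, and the last condition is Hill's principle of maximum plastic work. The strength of soils and concrete increases with pressure, which is modelled by the Drucker-Prager cone \cite{DP}
$$
K=\{\sigma\in\Ms : |\sigma_D|+\alpha\tr\sigma\le\kappa\},\qquad \alpha,\kappa>0 .
$$
In the plane this is also the Mohr-Coulomb criterion. Since strains may concentrate, solutions are sought with $u(t)$ of bounded deformation and $p(t)$ a measure (see \cite{Suquet,T,DMDSM}, and \cite{BM15} for the present model).\medskip

The stress is better behaved than the strain. For the Von Mises criterion, its $H^1_{\rm loc}$ regularity was proved by Seregin \cite{S1} in statics, and by Bensoussan and Frehse \cite{BF} and Demyanov \cite{Dem} in quasi-statics. Pressure independent criteria with a smooth, positively curved yield surface are treated in \cite{BGM}. For the cone above, the static result is due to Seregin \cite{Se}. The quasi-static one was obtained by Babadjian and Mora \cite{BM18} for $\alpha\ne1/\sqrt2$, and their paper is the closest to this one.

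All these works estimate the solutions of a regularized problem and then pass to the limit. In \cite{BM18} this requires a visco-plastic model, a proof of its convergence and of the higher regularity of its solutions, a chain rule for a non-smooth constitutive function, and a region by region analysis of the differentiated flow rule. The restriction on $\alpha$ comes from the inversion of a matrix in that analysis.\medskip

We prove the theorem of \cite{BM18}, for every $\alpha>0$, by working with the perfectly plastic solution itself (see Theorem~\ref{thm:main}). Let us describe the idea, formally and for $f=0$. If $\zeta$ has compact support and $\sigma+h^2\zeta$ takes values in $K$ for some $h>0$, Hill's principle gives
\begin{equation}\label{eq:intro}
-\int_\Om\dot e:\zeta\,dx\le\int_\Om\dot u\cdot\Div\zeta\,dx ,
\end{equation}
and $\dot u(t)\in L^2$ in dimension two. We would like to take $\zeta\approx\rho\Delta\sigma$, with $\rho$ a cut-off function, for then the left hand side is essentially the time derivative of $\frac12\int\rho\,\nabla\sigma:\nabla e\,dx$. Such a choice respects the constraint, as it amounts to moving $\sigma$ towards its local average. However, $\Div\zeta$ then contains the second order term $(\Delta\sigma)\nabla\rho$.

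The remedy is to \emph{rotate the stresses slightly before averaging them}. An infinitesimal rotation adds to $\zeta$ a commutator with the matrix $J$ of the rotation by $\pi/2$. For the right choice of the angle, the divergence of this commutator cancels $(\Delta\sigma)\nabla\rho$ exactly. Moreover $K$ is invariant under rotations, so the constraint is violated only at second order in the angle, and a small hydrostatic pressure restores it. After that, $\Div\zeta$ involves only first derivatives of $\sigma$, and \eqref{eq:intro} yields the estimate. To make this rigorous we replace $\sigma$, in the definition of $\zeta$, by its convolution with a well chosen kernel.

Several ingredients are borrowed. The formulation \eqref{eq:intro} in terms of stress and velocity goes back to Johnson \cite{J}. Proving regularity for a variational inequality by testing it with a smoothed solution that satisfies the constraint is a classical idea (see \cite{BS}). The cancellation just described is the dual form of the integration by parts by which $\nabla\dot u$ is traded for $E\dot u$ in earlier proofs (see \cite[Section~5]{BM18}). Finally, we measure gradients by nonlocal energies as in \cite{BBM}. To our knowledge, the test stress of Proposition~\ref{prop:test} is new.\medskip

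Section~\ref{sec:2} describes the model and states the main result. Section~\ref{sec:3} recalls, with proofs, the variational inequality and a bound on the rates. The test stress is built in Section~\ref{sec:4}, and the proof is completed in Section~\ref{sec:5}.

\section{Mathematical formulation of the problem}\label{sec:2}

\subsection{Notation}

\subsubsection{Matrices}
The space $\Ms$ of symmetric $2\times2$ matrices carries the Frobenius product $A:B$ and norm $|A|$. We set $A_D:=A-\frac12(\tr A)\Id$ and $a\odot b:=\frac12(ab^T+ba^T)$. The divergence of a matrix field is taken row by row. Let
$$
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
For $A\in\Ms$, the matrix $JA_D$ is symmetric and trace free, and
\begin{equation}\label{eq:J}
AJ-JA=-2JA_D,\qquad |aA_D-bJA_D|=\sqrt{a^2+b^2}\,|A_D|\quad\text{for }a,b\in\R .
\end{equation}

\subsubsection{Functional spaces}
We write $\|\cdot\|_2$ for the norm of $L^2(\Om)$, $\M$ for spaces of bounded Radon measures, and $BD(\Om)$ for the space of $v\in L^1(\Om;\R^2)$ with $Ev\in\M(\Om;\Ms)$. We use three standard facts, valid when $\Om\subset\R^2$ is bounded and Lipschitz (see \cite{T}, and \cite[Theorem~3.2]{B} for the second one). First, $BD(\Om)$ embeds continuously into $L^2(\Om;\R^2)$. Second, for $v\in BD(\Om)$ and $\tau\in\C^1(\overline\Om;\Ms)$,
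\begin{equation}\label{eq:green}
\int_\Om\tau:dEv+\int_\Om v\cdot\Div\tau\,dx=\int_{\partial\Om}\tau:(v\odot\nu)\,d\HH^1 ,
\end{equation}
where $\nu$ is the outer normal and $\HH^1$ the length measure. Third, for compactly supported $v\in BD(\R^2)$,
\begin{equation}\label{eq:korn}
\|v\|_{L^2(\R^2)}\le C\,|Ev|(\R^2).
\end{equation}
Absolutely continuous maps of time are differentiable almost everywhere: strongly if they take values in a Hilbert space, and weakly* if they take values in $\M$ (see \cite[Theorem~7.1]{DMDSM}).

\subsection{Description of the model}

The setting is that of \cite{BM18}.

\subsubsection{The body}
We assume that
\begin{gather}
\Om\subset\R^2\text{ is open, bounded, connected, and has Lipschitz boundary},\tag{$A_1$}\label{A1}\\
w\in AC([0,T];H^1(\Om;\R^2)),\tag{$A_2$}\\
\CC A=\lambda(\tr A)\Id+2\mu A,\qquad\mu>0,\quad\lambda+\mu>0,\tag{$A_3$}\label{A3}
\end{gather}
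where $w$ prescribes the boundary displacement. Thus $\CC$ is symmetric and positive definite on $\Ms$.

\subsubsection{The elasticity set}
Given $\alpha,\kappa>0$, let
\begin{equation}\tag{$A_4$}
K:=\{A\in\Ms : F(A)\le\kappa\},\qquad F(A):=|A_D|+\alpha\tr A .
\end{equation}
The function $F$ is subadditive and positively $1$-homogeneous. The dissipation of a measure $q\in\M(\overline\Om;\Ms)$ is
$$
\HH(q):=\int_{\overline\Om}H\Big(\frac{dq}{d|q|}\Big)\,d|q|,\qquad\text{where }H(B):=\sup_{A\in K}A:B ,
$$
and the set of admissible stresses is
$$
\K:=\{\tau\in L^2(\Om;\Ms) : \Div\tau\in L^2(\Om;\R^2),\ \tau\in K\text{ a.e.\ in }\Om\}.
$$

\subsubsection{External forces}
The load satisfies
\begin{equation}\tag{$A_5$}
f\in AC([0,T];L^2(\Om;\R^2)),
\end{equation}
and is safe: for some $\chi\in AC([0,T];L^2(\Om;\Ms))$ and $\delta\in(0,\kappa)$,
\begin{equation}\tag{$A_6$}\label{A6}
-\Div\chi(t)=f(t)\quad\text{and}\quad F(\chi(t))\le\kappa-\delta\quad\text{in }\Om,\text{ for all }t\in[0,T].
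\end{equation}

\subsubsection{Initial condition}
The datum $(u_0,e_0,p_0)\in BD(\Om)\times L^2(\Om;\Ms)\times\M(\overline\Om;\Ms)$ is such that
\begin{equation}\tag{$A_7$}\label{A7}
\text{conditions (i) and (ii) below hold at }t=0 .
\end{equation}

\begin{defn}\label{def:qs}
A \emph{quasi-static evolution} is a triple
$$
(u,e,p)\in AC\big([0,T];BD(\Om)\times L^2(\Om;\Ms)\times\M(\overline\Om;\Ms)\big),
$$
equal to $(u_0,e_0,p_0)$ at $t=0$, such that, with $\sigma:=\CC e$, for all $t\in[0,T]$:
\begin{itemize}
\item[(i)] $Eu(t)=e(t)+p(t)$ in $\Om$, and $p(t)=(w(t)-u(t))\odot\nu\,\HH^1$ on $\partial\Om$;
\item[(ii)] $\sigma(t)\in\K$ and $-\Div\sigma(t)=f(t)$ in $\Om$;
\item[(iii)] the energy balance holds:
\begin{multline*}
\frac12\int_\Om\sigma(t):e(t)\,dx+\int_0^t\HH(\dot p(s))\,ds\\
=\frac12\int_\Om\CC e_0:e_0\,dx+\int_0^t\!\!\int_\Om\big(\sigma:E\dot w+f\cdot(\dot u-\dot w)\big)\,dx\,ds .
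\end{multline*}
\end{itemize}
\end{defn}

Under \eqref{A1}--\eqref{A7}, a quasi-static evolution exists and its stress is unique \cite{BM15}. Our proof uses only Definition~\ref{def:qs}. We can now state the result.

\begin{thm}\label{thm:main}
Assume \eqref{A1}--\eqref{A7}, and suppose that
\begin{gather*}
w\in H^1([0,T];H^1(\Om;\R^2)),\qquad e_0\in H^1_{\rm loc}(\Om;\Ms),\\
f\in H^1([0,T];L^2(\Om;\R^2))\cap L^2(0,T;H^2_{\rm loc}(\Om;\R^2)).
\end{gather*}
Then the stress of any quasi-static evolution satisfies
$$
\sigma\in L^\infty(0,T;H^1_{\rm loc}(\Om;\Ms)).
$$
\end{thm}

\begin{rem}
This contains the main theorem of \cite{BM18}. Indeed, the hypotheses made there include $w\in H^1([0,T];H^2)$, $e_0\in H^1_{\rm loc}$, $f\in L^2(0,T;H^2)$, and $\chi\in H^1([0,T];H^1)$, and the last one gives $f=-\Div\chi\in H^1([0,T];L^2)$. The further assumptions of \cite{BM18}, namely $\chi\in W^{1,\infty}([0,T];L^\infty)$, $f\in L^\infty(0,T;H^1)\cap L^\infty(\Om\times(0,T))$, and $\alpha\ne1/\sqrt2$, are not needed. For $\alpha=1/\sqrt2$, the set $K$ consists of the matrices whose largest eigenvalue is at most $\kappa/\sqrt2$, which is the Rankine criterion.
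\end{rem}

\section{The variational inequality for the stress}\label{sec:3}

Let $(u,e,p)$ be a quasi-static evolution. The two lemmas of this section are of a standard kind (compare \cite{J,DMDSM} and \cite[Section~3]{BM18}).

\begin{lem}\label{lem:VI}
For a.e.\ $t\in[0,T]$, the following inequality holds at time $t$ for all $\tau\in\K$:
\begin{equation}\label{eq:VI}
\int_\Om(\dot e-E\dot w):(\sigma-\tau)\,dx\le\int_\Om(\dot u-\dot w)\cdot\Div(\tau-\sigma)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Recall that $u\in AC([0,T];L^2(\Om;\R^2))$. Fix a time $t$ at which $u,e,p,w$ are differentiable and (iii) can be differentiated, and set
$$
P(\tau):=\int_\Om\big(\tau:(E\dot w(t)-\dot e(t))+(\dot w(t)-\dot u(t))\cdot\Div\tau\big)\,dx .
$$
The derivative of (iii) reads $P(\sigma(t))=\HH(\dot p(t))$. So \eqref{eq:VI} is the inequality $P(\tau)\le\HH(\dot p(t))$.

If $\tau\in\C^1(\overline\Om;K)$, then (i) and \eqref{eq:green} give, for every $s$,
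$$
\int_{\overline\Om}\tau:dp(s)=\int_\Om\big(\tau:(Ew(s)-e(s))+(w(s)-u(s))\cdot\Div\tau\big)\,dx .
$$
Differentiating at $s=t$, we find $P(\tau)=\int_{\overline\Om}\tau:d\dot p(t)\le\HH(\dot p(t))$.

Now let $\tau\in\K$. As $\Om$ is Lipschitz, there are a finite smooth partition of unity $(\theta_i)$ on $\overline\Om$ and vectors $\xi_i$ such that $\overline{B_\e(x+\e\xi_i)}\subset\Om$ for $x\in\overline\Om\cap\supp\theta_i$ and small $\e$. With a standard mollifier $\eta_\e$, the fields $\tau_\e:=\sum_i\theta_i\,(\eta_\e*\tau)(\cdot+\e\xi_i)$ are smooth and, by convexity, $K$-valued. We have $\tau_\e\to\tau$ and, since $\sum_i\nabla\theta_i=0$, also $\Div\tau_\e\to\Div\tau$ in $L^2(\Om)$. Hence $P(\tau)=\lim_\e P(\tau_\e)\le\HH(\dot p(t))$.
\end{proof}

\begin{lem}\label{lem:rates}
There is $C>0$ such that, for a.e.\ $t\in[0,T]$,
$$
\|\dot e(t)\|_2+\|\dot u(t)\|_2\le C\big(\|\dot w(t)\|_{H^1(\Om)}+\|\dot f(t)\|_2\big).
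$$
\end{lem}

\begin{proof}
Let $v:=\dot u(t)-\dot w(t)$, extended by zero to $\R^2$. If $\psi\in\C^\infty_c(\R^2;\Ms)$ and $|\psi|\le\delta/(1+\sqrt2\alpha)$, then $\chi(t)+\psi\in\K$ by \eqref{A6}. With this choice of $\tau$, \eqref{eq:VI} gives
$$
-\int_{\R^2}v\cdot\Div\psi\,dx\le\|\sigma-\chi-\psi\|_2\,\|\dot e-E\dot w\|_2\le C\|\dot e-E\dot w\|_2 ,
$$
because $\sigma$ and $\chi$ are bounded in $L^2$ uniformly in time. Taking the supremum over $\psi$ and using \eqref{eq:korn}, we get
\begin{equation}\label{eq:v}
\|v\|_2\le C\,|Ev|(\R^2)\le C\|\dot e-E\dot w\|_2 .
\end{equation}
Next take $\tau=\sigma(s)$ with $s<t$ in \eqref{eq:VI}, divide by $t-s$, and let $s\to t$. This yields $\int_\Om(\dot e-E\dot w):\dot\sigma\,dx\le\int_\Om v\cdot\dot f\,dx$. Hence, by \eqref{eq:v},
$$
\|\dot e\|_2^2\le C\|\dot e\|_2\|E\dot w\|_2+C\big(\|\dot e\|_2+\|E\dot w\|_2\big)\|\dot f\|_2 .
$$
Young's inequality gives the bound on $\dot e$, and then \eqref{eq:v} gives the bound on $\dot u$.
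\end{proof}

\section{Construction of the test stress}\label{sec:4}

\subsection{Three kernels}

For $0<r=|y|<1$ we define
$$
k(y):=\frac1{4\pi r^{3/2}},\qquad\Phi(y):=\frac{2\sqrt r-2-\log r}{2\pi},\qquad\ell(y):=\frac1{\sqrt r}-1 ,
$$
and we set these functions equal to zero for $r\ge1$. They are nonnegative, $\int k\,dy=1$, and $\int\Phi\,dy=1/20$. Both $\Phi$ and $\ell$ belong to $W^{1,1}(\R^2)$, and in the unit disk
$$
|\nabla\Phi|=\frac{1-\sqrt r}{2\pi r},\qquad|\nabla\ell|=2\pi k,\qquad k\ell=\frac{1-\sqrt r}{4\pi r^2},\qquad\ell\le4\pi k .
$$
Since $\Phi$ and $\nabla\Phi$ vanish at $r=1$, we also have $\Delta\Phi=k-\delta_0$ in $\mathcal D'(\R^2)$, where $\delta_0$ is the Dirac mass. For $h>0$ put $k_h:=h^{-2}k(\cdot/h)$, and define $\Phi_h$ and $\ell_h$ in the same way. The above formulas imply
\begin{equation}\label{eq:kernels}
h^2\Delta\Phi_h=k_h-\delta_0,\qquad h^2|\nabla\Phi_h|^2\le k_h\ell_h,\qquad h|\nabla\Phi_h|+h|\nabla\ell_h|\le Ck_h .
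\end{equation}

Given $\sigma\in L^2(\Om;\Ms)$, extended by zero, we define
\begin{equation}\label{eq:gmG}
g:=\Phi_h*\sigma,\quad m:=\ell_h*|\sigma_D|,\quad G(x):=\frac1h\Big(\int_{\R^2}k_h(y)|\sigma(x-y)-\sigma(x)|^2\,dy\Big)^{1/2}.
\end{equation}
The function $G$ will play the role of $|\nabla\sigma|$. Both $g$ and $m$ are in $H^1(\R^2)$. Since $\nabla\Phi_h$ and $\nabla\ell_h$ have zero integral, \eqref{eq:kernels} and the Cauchy-Schwarz inequality give, a.e.,
\begin{equation}\label{eq:grad}
|\nabla g(x)|+|\nabla m(x)|\le\frac Ch\int_{\R^2}k_h(y)|\sigma(x-y)-\sigma(x)|\,dy\le CG(x).
\end{equation}
In addition,
\begin{equation}\label{eq:lap}
h^2\Delta g=k_h*\sigma-\sigma .
\end{equation}

\subsection{The rotated average}

From now on we fix open sets $\Om'\subset\subset\Om''\subset\subset\Om$ and a function $\varphi\in\C^\infty_c(\Om'';[0,1])$ equal to $1$ on $\Om'$. We always take $0<h<\dist(\supp\varphi,\partial\Om'')$, and all constants are independent of $h$. Let
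$$
\rho:=\varphi^4,\qquad X:=(\partial_1\rho)\,\partial_2-(\partial_2\rho)\,\partial_1,\qquad\Lambda:=\frac{16}\alpha\|\nabla\varphi\|_\infty^2 .
$$
Observe that $|\nabla\rho|+|\nabla^2\rho|\le C\varphi^2$.

\begin{prop}\label{prop:test}
Let $\sigma\in\K$ be such that $f:=-\Div\sigma\in H^2(\Om'';\R^2)$. With $g,m,G$ as in \eqref{eq:gmG}, define the compactly supported field
$$
\zeta:=\rho\,\Delta g+(Xg)J-J(Xg)-\Lambda\varphi^2m\,\Id .
$$
Then $\sigma+h^2\zeta\in\K$, and, with $C$ depending only on $\varphi$ and $\alpha$,
\begin{equation}\label{eq:test}
\|\zeta-\rho\Delta g\|_2+\|\Div\zeta\|_2\le C\big(\|\varphi^2G\|_2+\|\sigma\|_2+\|f\|_{H^2(\Om'')}\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:J} and \eqref{eq:lap}, $\zeta$ is symmetric and square integrable.\medskip

{\bf Step 1.} We check the yield condition. Where $\varphi=0$ we have $\zeta=0$. For a.e.\ $x$ with $\varphi(x)>0$, \eqref{eq:J} and \eqref{eq:lap} give
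\begin{multline*}
\sigma(x)+h^2\zeta(x)=(1-\rho(x))\sigma(x)+\int_{B_h}\big(a(y)\sigma(x-y)-b(y)J\sigma_D(x-y)\big)\,dy\\
-h^2\Lambda\varphi^2(x)m(x)\,\Id ,
\end{multline*}
where $B_h:=B_h(0)$ and
$$
a(y):=\rho(x)k_h(y)>0,\qquad b(y):=2h^2\big(\partial_1\rho(x)\,\partial_2\Phi_h(y)-\partial_2\rho(x)\,\partial_1\Phi_h(y)\big).
$$
For $A\in K$, by \eqref{eq:J} and the inequality $\sqrt{a^2+b^2}\le a+b^2/(2a)$,
$$
F(aA-bJA_D)=\sqrt{a^2+b^2}\,|A_D|+a\alpha\tr A\le a\kappa+\frac{b^2}{2a}|A_D| .
$$
By the second relation in \eqref{eq:kernels},
$$
\frac{b^2}{2a}\le2h^2\frac{|\nabla\rho(x)|^2}{\rho(x)}\,\ell_h(y)=32h^2\varphi^2(x)|\nabla\varphi(x)|^2\ell_h(y)\le2\alpha h^2\Lambda\varphi^2(x)\,\ell_h(y).
$$
Since $F$ is subadditive and positively homogeneous, with $F(-\Id)=-2\alpha$, we conclude that
$$
F(\sigma+h^2\zeta)\le(1-\rho)\kappa+\rho\kappa+2\alpha h^2\Lambda\varphi^2m-2\alpha h^2\Lambda\varphi^2m=\kappa .
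$$

\medskip

{\bf Step 2.} We compute $\Div\zeta$ in the sense of distributions. For any vector field $v$, expanding both sides shows that
$$
\nabla\rho\cdot\Delta v+X(\partial_1v_2-\partial_2v_1)=\nabla\rho\cdot\nabla\Div v .
$$
If $v$ is the $i$-th row of $g$, then $\partial_1v_2-\partial_2v_1$ is the $i$-th component of $\Div(gJ)$. Thus, with $d:=\Div g$,
\begin{equation}\label{eq:cancel}
(\Delta g)\nabla\rho+X\Div(gJ)=(\nabla\rho\cdot\nabla)d .
\end{equation}
On the other hand, by the Leibniz rule,
$$
\Div\zeta=\rho\Delta d+(\Delta g)\nabla\rho+X\Div(gJ)-JXd+R-\Lambda\nabla(\varphi^2m),
$$
where $R$ collects the terms in which a derivative falls on the coefficients of $X$, so that $|R|\le C|\nabla^2\rho||\nabla g|$. In view of \eqref{eq:cancel},
\begin{equation}\label{eq:divzeta}
\Div\zeta=\big(\rho\Delta d+(\nabla\rho\cdot\nabla)d-JXd\big)+R-\Lambda\nabla(\varphi^2m).
\end{equation}
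Near $\supp\varphi$ we have $d=-\Phi_h*f$, so the $L^2$ norm of the term in parentheses is at most $C\|f\|_{H^2(\Om'')}$. By \eqref{eq:grad},
$$
|R|+|\nabla(\varphi^2m)|+|\zeta-\rho\Delta g|\le C(\varphi^2G+m),
$$
and $\|m\|_2\le C\|\sigma\|_2$. This proves \eqref{eq:test}. In particular $\Div\zeta\in L^2$, so that $\sigma+h^2\zeta\in\K$ by Step~1.
\end{proof}

\section{A uniform bound for the nonlocal energy of the stress}\label{sec:5}

We return to the quasi-static evolution, and let $g$, $G$, $\zeta$ be associated with $\sigma(t)$ as in Section~\ref{sec:4}. Extending $e$ and $\sigma$ by zero, and omitting $t$ inside the integrals, we define
$$
\E_h(t):=\frac1{4h^2}\iint_{\R^2\times\R^2}\rho(x)k_h(x-z)\,\big(\sigma(x)-\sigma(z)\big):\big(e(x)-e(z)\big)\,dz\,dx .
$$
Since $\CC$ is positive definite,
\begin{equation}\label{eq:equiv}
C^{-1}\|\varphi^2G(t)\|_2^2\le\E_h(t)\le C\|\varphi^2G(t)\|_2^2 .
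\end{equation}

\begin{prop}\label{prop:bound}
Under the assumptions of Theorem~\ref{thm:main}, $\E_h(t)$ is bounded uniformly with respect to $h$ and $t\in[0,T]$.
\end{prop}

\begin{proof}
For fixed $h$, $\E_h$ is a bounded quadratic form of $e(t)\in L^2$, hence absolutely continuous in $t$. In Steps~1 and~2 we work at a fixed time, outside a negligible set.\medskip

{\bf Step 1.} We differentiate $\E_h$, using the symmetry of $\CC$, and exchange $x$ and $z$ in the term containing $\dot e(z)$. As $k_h$ is even, we obtain
$$
\dot\E_h=\frac1{2h^2}\iint\big(\rho(x)+\rho(z)\big)k_h(x-z)\,\dot e(x):\big(\sigma(x)-\sigma(z)\big)\,dz\,dx .
$$
Write $\rho(x)+\rho(z)=2\rho(x)+(\rho(z)-\rho(x))$. By \eqref{eq:lap}, the first part contributes $-\int_\Om\rho\,\dot e:\Delta g\,dx$. For the second one, Taylor's formula gives $|\rho(z)-\rho(x)|\le C(h\varphi^2(x)+h^2)$ when $|x-z|\le h$. By the last inequality in \eqref{eq:grad}, its contribution is at most $C\int_\Om|\dot e|\,(\varphi^2G+|\sigma|+k_h*|\sigma|)\,dx$. Therefore
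\begin{equation}\label{eq:step1}
\dot\E_h\le-\int_\Om\rho\,\dot e:\Delta g\,dx+C\|\dot e\|_2\big(\|\varphi^2G\|_2+\|\sigma\|_2\big).
\end{equation}

\medskip

{\bf Step 2.} By Proposition~\ref{prop:test}, we may take $\tau=\sigma+h^2\zeta$ in \eqref{eq:VI}. The terms involving $\dot w$ cancel, since $\zeta$ has compact support, and we are left with $-\int_\Om\dot e:\zeta\,dx\le\int_\Om\dot u\cdot\Div\zeta\,dx$. Hence
$$
-\int_\Om\rho\,\dot e:\Delta g\,dx\le\|\dot e\|_2\|\zeta-\rho\Delta g\|_2+\|\dot u\|_2\|\Div\zeta\|_2 .
$$
We insert this in \eqref{eq:step1} and use \eqref{eq:test}, \eqref{eq:equiv}, and the boundedness of $t\mapsto\|\sigma(t)\|_2$, to get
$$
\dot\E_h\le C\big(\|\dot e\|_2+\|\dot u\|_2\big)\big(\sqrt{\E_h}+1+\|f\|_{H^2(\Om'')}\big).
$$

\medskip

{\bf Step 3.} Dividing by $2\sqrt{1+\E_h}$ and integrating in time, we find
\begin{equation}\label{eq:final}
\sqrt{1+\E_h(t)}\le\sqrt{1+\E_h(0)}+C\int_0^T\big(\|\dot e\|_2+\|\dot u\|_2\big)\big(1+\|f\|_{H^2(\Om'')}\big)\,ds .
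\end{equation}
The integral is finite, because both factors belong to $L^2(0,T)$, the first one by Lemma~\ref{lem:rates}. Finally, for $|y|\le h$ we have $\|e_0(\cdot-y)-e_0\|_{L^2(\supp\varphi)}\le h\|\nabla e_0\|_{L^2(\Om'')}$, so that $\E_h(0)\le C\|\nabla e_0\|^2_{L^2(\Om'')}$.
\end{proof}

The main result follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:grad}, \eqref{eq:equiv}, and Proposition~\ref{prop:bound}, we have
$$
\|\nabla(\Phi_h*\sigma(t))\|_{L^2(\Om')}\le C\qquad\text{for all $t\in[0,T]$ and all small $h$.}
$$
Since $\Phi_h*\sigma(t)\to\frac1{20}\sigma(t)$ in $L^2$ as $h\to0$, it follows that $\sigma(t)\in H^1(\Om';\Ms)$ for every $t$, with a bound independent of $t$. Being continuous with values in $L^2$, the map $\sigma$ is then weakly continuous, hence measurable, with values in $H^1(\Om';\Ms)$. As $\Om'\subset\subset\Om$ is arbitrary, the theorem is proved.
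\end{proof}

\begin{rem}
Of \eqref{A3} we only used that $\CC$ is symmetric and positive definite, so the theorem holds for evolutions with anisotropic elasticity as well. Also, Lemma~\ref{lem:rates} served only to bound the integral in \eqref{eq:final}. If $f\in L^\infty(0,T;H^2_{\rm loc}(\Om;\R^2))$, that integral is finite by Definition~\ref{def:qs}, and the conclusion holds under \eqref{A1}--\eqref{A7} and $e_0\in H^1_{\rm loc}(\Om;\Ms)$ alone.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} {\sc J.-F. Babadjian}: Traces of functions of bounded deformation, {\it Indiana Univ. Math. J.} {\bf 64} (2015), 1271--1290.

\bibitem{BGM} {\sc J.-F. Babadjian, A. Giacomini, M.G. Mora}: Spatial regularity for general yield criteria in dynamic and quasi-static perfect plasticity, arXiv:2411.02167.

\bibitem{BM15} {\sc J.-F. Babadjian, M.G. Mora}: Approximation of dynamic and quasi-static evolution problems in elasto-plasticity by cap models, {\it Quart. Appl. Math.} {\bf 73} (2015), 265--316.

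\bibitem{BM18} {\sc J.-F. Babadjian, M.G. Mora}: Stress regularity in quasi-static perfect plasticity with a pressure dependent yield criterion, arXiv:1701.04309.

\bibitem{BF} {\sc A. Bensoussan, J. Frehse}: Asymptotic behaviour of the time dependent Norton-Hoff law in plasticity theory and $H^1$ regularity, {\it Comment. Math. Univ. Carolin.} {\bf 37} (1996), 285--304.

\bibitem{BBM} {\sc J. Bourgain, H. Brezis, P. Mironescu}: Another look at Sobolev spaces, in {\it Optimal control and partial differential equations}, IOS Press, Amsterdam (2001), 439--455.

\bibitem{BS} {\sc H. Brezis, G. Stampacchia}: Sur la r\'egularit\'e de la solution d'in\'equations elliptiques, {\it Bull. Soc. Math. France} {\bf 96} (1968), 153--180.

\bibitem{DMDSM} {\sc G. Dal Maso, A. DeSimone, M.G. Mora}: Quasistatic evolution problems for linearly elastic--perfectly plastic materials, {\it Arch. Ration. Mech. Anal.} {\bf 180} (2006), 237--291.

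\bibitem{Dem} {\sc A. Demyanov}: Regularity of stresses in Prandtl-Reuss perfect plasticity, {\it Calc. Var. Partial Differential Equations} {\bf 34} (2009), 23--72.

\bibitem{DP} {\sc D.C. Drucker, W. Prager}: Soil mechanics and plastic analysis or limit design, {\it Quart. Appl. Math.} {\bf 10} (1952), 157--165.

\bibitem{J} {\sc C. Johnson}: Existence theorems for plasticity problems, {\it J. Math. Pures Appl.} {\bf 55} (1976), 431--444.

\bibitem{S1} {\sc G.A. Seregin}: Differentiability of local extremals of variational problems in the mechanics of perfect elastoplastic media, {\it Differential Equations} {\bf 23} (1987), 1349--1358.

\bibitem{Se} {\sc G.A. Seregin}: Differential properties of the stress tensor in the Coulomb-Mohr theory of plasticity, {\it St. Petersburg Math. J.} {\bf 4} (1993), 1257--1272.

\bibitem{Suquet} {\sc P.-M. Suquet}: Sur les \'equations de la plasticit\'e: existence et r\'egularit\'e des solutions, {\it J. M\'ecanique} {\bf 20} (1981), 3--39.

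\bibitem{T} {\sc R. Temam}: {\it Mathematical problems in plasticity}, Gauthier-Villars, Paris (1985).

\end{thebibliography}

\end{document}
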